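# Ultrarigidity of periodic frameworks: a Laman theorem in the plane and sharp order bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malestein and Theran proved that infinitesimal ultrarigidity of a periodic framework can be decided by testing torsion points up to an explicit order. For generic planar frameworks with the minimum possible number of edge orbits, they made this criterion combinatorial. We determine the generic rank of the planar rigidity matrix at every nontrivial torsion point, for every coloured graph. This characterises generic planar ultrarigidity for any number of edges and solves the planar case of two of their problems. Only prime orders up to $\max(2,D^2/4)$ need to be tested, where $D$ is the total size of the colours, and this bound is asymptotically sharp within a factor 2. The criterion can be checked in time polynomial in the bit size of the input. For arbitrary frameworks in dimension $d$, we reduce the constant in their order bound from $e^{\Theta(d^3)}$ to $d!/d^d$.

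## 1. Introduction

### 1.1 Setting

A *coloured graph* $G=(V,E)$ has $n$ vertices and finitely many edges $e=(i,j;\gamma_e)$ with $\gamma_e\in\mathbb Z^d$. We identify $(i,j;\gamma)$ with $(j,i;-\gamma)$. There are no repeated edges and no loops of colour $0$.

The *lifts* of $e$ are the pairs $\{(i,\beta),(j,\beta+\gamma_e)\}$ in $\tilde V=V\times\mathbb Z^d$. A realisation $(p,L)$ places $(i,\beta)$ at $p_i+L\beta\in\mathbb R^d$. It is *generic* if the entries of $p$ and $L$ are algebraically independent over $\mathbb Q$. Put
$$D_k=\sum_e|\gamma_{e,k}|,\qquad D=D_1+\dots+D_d .$$

Rigidity always means infinitesimal rigidity. A framework is *ultrarigid* if it is rigid and remains so when periodicity is relaxed to any sublattice of finite index.

A *character* is a homomorphism $\chi:\mathbb Z^d\to\mathbb C^\times$ of finite order, that is, a torsion point of $(\mathbb C^\times)^d$. It *kills* a set if it equals $1$ there. Let $R_\chi$ be the matrix whose rows are the functionals
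$$r_e(w)=\langle p_j+L\gamma_e-p_i,\ \chi(\gamma_e)w_j-w_i\rangle,\qquad w\in(\mathbb C^d)^V,$$
where the pairing is bilinear. Call $\chi\ne1$ *flexible* if $\operatorname{rank}R_\chi<dn$. We use the following result.

**Criterion** ([MT, Theorem 2 and §2]; see also [Po, CSS]). *A framework is ultrarigid if and only if it is rigid and has no flexible character. This holds for a fully flexible lattice, a lattice of fixed volume, and a fixed lattice.*

### 1.2 Previous results

Suppose a flexible character exists, and let $N$ be the least order of one. Let $\mathbb K$ be the field generated by the entries of $p$ and $L$, and put
$$\kappa=[\mathbb K\cap\mathbb Q^{\rm ab}:\mathbb Q],\qquad \mu=\kappa N/\phi(N).$$
For rational or generic frameworks $\kappa=1$, so $\mu=O(\log\log N)$.

**Order bounds.** The main theorem of Malestein and Theran [MT, Theorem 1] bounds $N$. Their proof gives
$$N\le (C_d\,\mu D)^d,\qquad C_d=(4/3)^{(d-1)(2d-3)/4}d^{(d-1)/2},$$
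and they ask whether $C_d$ can be improved. Beukers and Smyth [BS] for $d=2$, and Martínez [Ma] for all $d$, bound the number of maximal torsion cosets in a variety. Combined with Galois conjugation, this gives $N\le e^{O(d^3)}\mu D^d$. For generic planar frameworks the resulting bound is $O(D^2\log\log D)$.

**Combinatorics.** Generic planar rigidity is characterised in [MT13]. Generic planar ultrarigidity is characterised in [MT, Theorems 6 and 7] only when $|E|=2n+1$ (flexible lattice) or $|E|=2n$ (fixed lattice or area). Problems 2 and 3 of [MT] ask for the generic matroid of $R_\chi$, and for a characterisation with any number of edges. I know of no earlier solution to either.

**Algorithms.** The combinatorial algorithm of [MT] is polynomial for $|E|=2n$. For $|E|=2n+1$ it is polynomial in $D$, and hence exponential in the input size.

### 1.3 New results

Until Theorem D, let $d=2$. For an edge set $F$, let $V(F)$ be its set of endpoints. The *gain* of a cycle is the signed sum of its colours. Let $\rho(F)\le\mathbb Z^2$ be the group generated by the gains of the cycles in $F$. Call $F$ *balanced* if $\rho(F)=0$.

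An edge set $P$ is a *petal* with *base* $v\in V(P)$ and *period* $\gamma\neq0$ if all its edges have lifts inside one set consisting of $(v,0)$, $(v,\gamma)$ and one point over each other vertex of $P$. For example, a loop is a petal. Petals are essentially the near-balanced sets of Ikeshita and Tanigawa [IT].

A *flower* is an edge set with a decomposition $F=K\sqcup P_1\sqcup\dots\sqcup P_s$, $s\ge0$, such that:

- the $P_a$ are petals with parallel periods;
- no non-base vertex of $P_a$ meets an edge of $F\setminus P_a$.

We call $K$ the *core*. Given $\chi$, we say that $F$ has

- *type 3* if it is balanced;
- *type 2* if $\chi$ kills $\rho(F)$;
- *type 1* if it is a flower with a core $K$ such that $\chi$ kills $\rho(K)$;
- *type 0* always.

For $F\neq\emptyset$ put $f_\chi(F)=2|V(F)|-k$, where $k$ is the largest type of $F$.

**Theorem A.** *For a generic planar framework and any character $\chi\ne1$,*
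$$\operatorname{rank}R_\chi=\min\sum_a f_\chi(F_a),$$
*where the minimum is over partitions of $E$ into nonempty sets $F_a$. In particular, the rows are independent if and only if $|F|\le f_\chi(F)$ for all nonempty $F\subseteq E$.*

A *deficient partition* is a partition $\{F_a\}$ of $E$ with weights $k_a\in\{0,1,2,3\}$ such that the parts of weight 3 are balanced, the parts of weight 1 are given as flowers, and
$$\sum_a(2|V(F_a)|-k_a)<2n.$$
Its *group* is generated by the groups $\rho$ of its parts of weight 2 and of the cores of its parts of weight 1.

**Theorem B.** *For a rigid generic planar framework with any number of edges, in any of the three lattice models, the following are equivalent.*

1. *The framework is ultrarigid.*
2. *Every deficient partition has group $\mathbb Z^2$.*
3. *No character of prime order $\ell\le\max(2,D_1D_2)$ is flexible.*

*Here $D_1D_2\le D^2/4$. For every prime $\ell$ there is a rigid generic framework with $N=\ell$, and these examples satisfy $\ell=(1/8-o(1))D^2$ as $\ell\to\infty$.*

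**Theorem C.** *Given a $\mathbb Z^2$-coloured graph with colours in binary, one can decide in deterministic polynomial time whether its generic realisations have a flexible character.*

Generic rigidity with a flexible or fixed lattice can be tested in polynomial time [MT13, BHMT]. So the same now holds for generic ultrarigidity.

The last result needs no genericity.

**Theorem D.** *For any framework in any dimension $d$ that has a flexible character, either $N=2$ or*
$$N\le d!\,\mu^dD_1\cdots D_d\le \frac{d!}{d^d}(\mu D)^d.$$

Thus $C_d$ can be replaced by $(d!)^{1/d}/d\le1$. Compared with the bound derived from [Ma], Theorem D has a much smaller constant but a higher power of $\mu$, so neither implies the other.

**Example.** The conditions of [MT, Theorem 6] do not suffice when there are more edges. Take one vertex with loops $(2,0),(0,1),(2,1),(1,0),(3,0)$. The first three loops make the framework rigid. Every $\chi\ne1$ is nontrivial on at least two loops, which is the spanning condition of [MT]. But the graph is a flower whose core is the first three loops, so $\chi(\gamma)=(-1)^{\gamma_1}$ is flexible.

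Theorem A is modelled on the rank formula of Lovász and Yemini [LY]. The main difficulty is that a circuit can be 4-regular and still have a motion. We treat this case by moving one vertex and studying the resulting pencil of conics.

## 2. Preliminaries

In Sections 2–5, $d=2$, the realisation is generic, and $\chi\ne1$ is fixed. The coordinates are algebraically independent over $\overline{\mathbb Q}$. Hence a matrix with entries in $\overline{\mathbb Q}[p,L]$ has the same rank at all generic realisations.

To *move* a vertex $i$ is to replace $p_i$ by a point $q$ for which the realisation is still generic. Such points $q$ are Zariski dense in $\mathbb C^2$.

We identify the points of $\tilde V$ with their positions. These are distinct, and three of them are collinear only if they lie over the same vertex.

Extend each $w\in(\mathbb C^2)^V$ to $\tilde V$ by $w(i,\gamma)=\chi(\gamma)w_i$. Say that $w$ *preserves* a pair $x,y$ if $\langle w(x)-w(y),x-y\rangle=0$. Then $r_e(w)=0$ exactly when $w$ preserves one, and hence every, lift of $e$. If this holds for all $e\in F$, we call $w$ a *motion* of $F$. Ranks and circuits refer to the functionals $r_e$.

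Let $J$ be the quarter turn. A *trivial motion* is a map $\tau(x)=t+zJx$ with $t\in\mathbb C^2$ and $z\in\mathbb C$. If $z\ne0$, it is a *rotation* $zJ(x-c)$ with centre $c\in\mathbb C^2$. We say that $w$ is *trivial on* a set if it agrees there with a trivial motion.

On a preserved pair, $w$ agrees with exactly one trivial motion. If $w$ preserves all pairs in a set with no three collinear points, then it is trivial on that set.

**Lemma 1.** *Subsets of a set of type $k$ have type $k$. Moreover, $\operatorname{rank}F\le f_\chi(F)$.*

*Proof.* The first claim needs proof only for flowers. Intersect the core and the petals with the subset. If the remnant of a petal misses its base, then it is balanced and vertex-disjoint from the rest. It can be moved to the core without changing the group of the core.

For the second claim we find $k$ independent motions on $V(F)$.

For type 3, lift $F$ into a set with one point over each vertex and use the trivial motions.

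For type 2, choose $c_i\in\mathbb C^\times$ with $\chi(\gamma)c_j=c_i$ for every edge $(i,j;\gamma)$ of $F$. Take $w_i=c_iu$ with $u\in\mathbb C^2$.

For type 1, we may assume there is a petal, of period $\gamma$ say. Choose such numbers $c_i$ for the core. Put $w_i=c_iJL\gamma$ on the vertices of the core and on the bases. If a petal has base $v$ and period $\gamma'$, then $w$ preserves the pair $(v,0),(v,\gamma')$, because $\gamma'\parallel\gamma$. Extend $w$ over the lifted petal by the corresponding trivial motion. ∎

## 3. Three lemmas

For distinct $x_1,x_2,x_3\in\mathbb R^2$ with velocities $v_k\in\mathbb C^2$, let $\Phi(q)$ be the $3\times3$ determinant with rows
$$\big(q-x_k,\ \langle v_k,q-x_k\rangle\big).$$
It is linear in the velocities, has degree at most 2 in $q$, and vanishes at each $x_k$. Suppose the vectors $q-x_k$ span the plane. Then $\Phi(q)=0$ if and only if some velocity at $q$ preserves the three pairs $q,x_k$, and that velocity is unique.

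**Lemma 2.** *$\Phi\equiv0$ if and only if the velocities are trivial on $\{x_1,x_2,x_3\}$. If the points are not collinear, then $\Phi$ vanishes on the line $x_1x_2$ if and only if the pair $x_1,x_2$ is preserved.*

*Proof.* Suppose the points are not collinear, and let $b_k$ be the barycentric coordinates of $q$. Expanding along the last column shows that $\Phi$ is a nonzero constant times
$$\sum_kb_k\langle v_k,q-x_k\rangle=-\sum_{k<l}b_kb_l\langle v_k-v_l,x_k-x_l\rangle .$$
Both claims follow.

Otherwise choose orthonormal coordinates with $x_k=(s_k,0)$, $q=(a,b)$ and $v_k=(\xi_k,\eta_k)$. Then
$$\Phi=b\det(1,\ s_k,\ a\xi_k+b\eta_k-s_k\xi_k).$$
This vanishes identically exactly when $\xi_k$, $\eta_k$ and $s_k\xi_k$ are affine functions of $s_k$. Equivalently, $\xi_k$ is constant and $\eta_k$ is affine, which describes the trivial motions. ∎

**Lemma 3.** *Let $x_1\ne x_2$ and $h\neq0$ lie in $\mathbb R^2$, and let $v_1,v_2\in\mathbb C^2$. Suppose that for a Zariski dense set of $q$ there is $u\in\mathbb Ch$ with $\langle u-v_k,q-x_k\rangle=0$ for $k=1,2$. Then $v_1=v_2\in\mathbb Ch$.*

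*Proof.* Eliminating $u$ gives the polynomial identity
$$\langle v_1,q-x_1\rangle\langle h,q-x_2\rangle=\langle v_2,q-x_2\rangle\langle h,q-x_1\rangle.$$
Its quadratic part gives $v_1=v_2$. It then reads $\det(v_1,h)\det(q-x_1,q-x_2)=0$. ∎

The use of valuations in the next proof follows Gardner and Gritzmann [GG], who classified the rational cross ratios of roots of unity.

**Lemma 4.** *Let $s_1,\dots,s_4$ be integers and $\zeta$ a root of unity such that the numbers $\xi_k=\zeta^{s_k}$ are distinct. Then $(s_k)$ and $(\xi_k)$ have different cross ratios.*

*Proof.* Write $s_{kl}=s_k-s_l$ and $\xi_{kl}=\xi_k-\xi_l$. After translating the $s_k$, dividing them by a common factor and replacing $\zeta$ by a power, the $s_{kl}$ have greatest common divisor 1. Let $T\ge4$ be the order of $\zeta$.

If the cross ratios agree, then
$$(s_{12}s_{34}:s_{13}s_{42}:s_{14}s_{23})=(\xi_{12}\xi_{34}:\xi_{13}\xi_{42}:\xi_{14}\xi_{23})=(a:b:c),$$
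where $a,b,c$ are coprime nonzero integers with sum 0. Exactly one of them is even. Relabel so that it is $a$.

Let $\nu_\ell$ be a valuation above the prime $\ell$, with $\nu_\ell(\ell)=1$. For a root of unity $\eta\neq1$, the value $\nu_\ell(1-\eta)$ is $1/\phi(\ell^t)$ if $\eta$ has order $\ell^t$, and is $0$ otherwise. We have
$$1\le\nu_2(a)\le\nu_2(\xi_{12})+\nu_2(\xi_{34}).\tag{1}$$
In particular, $T$ is even. The $s_k$ do not all have the same parity, so there are two cases.

*Two are even and two are odd.* Then one of the three integer products is divisible by 4 and the other two are odd. So $s_{12}$ and $s_{34}$ are even, and $4\mid a$. By (1), $\xi_2=-\xi_1$ and $\xi_4=-\xi_3$. With $\eta=\xi_3/\xi_1$ we get
$$b/a=(\eta+\eta^{-1}-2)/4.$$
Thus the algebraic integer $\eta+\eta^{-1}$ is an odd rational integer, and $\eta$ has order 3 or 6. The ratios $\xi_k/\xi_l$ generate $\langle\zeta\rangle$, so $T=6$. But then $\zeta^{s_{12}}=-1$ makes $s_{12}$ odd, a contradiction.

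*Three have the same parity.* Double transpositions of the indices preserve $(a:b:c)$. So we may assume that $s_3=0$, that $s_1,s_2$ are even, and that $s_4$ is odd.

If $4\mid T$, the Galois automorphism $\zeta\mapsto-\zeta$ fixes $\xi_1,\xi_2,\xi_3$ and moves $\xi_4$. It therefore changes the cross ratio, which is rational. This is impossible, so $T/2$ is odd.

Now $\xi_1,\xi_2$ have odd order, and (1) gives $\xi_4=-1$. Therefore
$$b/c=-g(\xi_1)/g(\xi_2),\qquad g(x)=(x-1)/(x+1).$$
For $\xi\ne1$ of odd order, $1+\xi$ is a unit, so every valuation of $g(\xi)$ lies in $[0,1/2]$. The rational number $b/c$ therefore has all valuations zero. Since $a\neq0$, we get $b=c$.

For the roots of unity, $b=c$ says that $\xi_1\xi_2=1$. For the integers, it says that $s_4(s_1+s_2)=2s_1s_2$. A prime factor of the odd number $T/2>1$ divides $s_4$ and $s_1+s_2$. It therefore divides $s_1$ and $s_2$ as well, contradicting the normalisation. ∎

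## 4. Every circuit has a reducible vertex

Given $w$, call an edge $(i,j;\gamma)$ *translational* if $\chi(\gamma)w_j=w_i$. The *star* of a vertex $i$ in an edge set $C$ consists of $p_i$ and its neighbours in the lift of $C$.

**Proposition 5.** *Let $C$ be a circuit with at least two vertices, and let $w$ be a motion of $C$. Then some vertex $i$ of $C$ is* reducible, *meaning that one of the following holds:*

- **(R1)** *all non-loop edges of $C$ at $i$ are translational;*
- **(R2)** *$C$ has no loop at $i$, and $w$ is trivial on the star of $i$.*

*Proof.* We may take $V=V(C)$. If $w=0$, then (R1) holds. So let $w\ne0$. Then $|C|=\operatorname{rank}C+1\le2n$.

A circuit is connected, so each vertex $i$ meets a non-loop edge. No row of $C$ is zero, so in each row at $i$ the coefficient of $w_i$ is a nonzero multiple of the edge vector. The vector of a non-loop edge at $i$ is not parallel to that of any other edge at $i$. Hence $i$ meets at least three edges.

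Count loops twice in degrees. Then either some vertex has degree 3 and no loop, or $C$ is 4-regular.

Let $M$ be the motion space of $C$. Let $M_i$ be the motion space of $C-i$ on the vertex set $V\setminus\{i\}$. Moving $i$ does not change $M_i$.

**Step 1: a vertex of degree 3, or of degree 4 with a loop.** Such a vertex $i$ meets exactly three edges. As $C-i$ is independent,
$$\dim M_i=2n-|C|+1=\dim M.$$
The restriction map $M\to M_i$ is injective, and hence bijective. So $w|_{V\setminus\{i\}}$ extends to a motion of $C$ wherever $i$ is moved.

If $i$ has no loop, Lemma 2 shows that $w$ is trivial on the three neighbours of $p_i$. Uniqueness of the extension gives (R2).

If $i$ has a loop of colour $\gamma$, its velocity is confined to $\mathbb CJL\gamma$. By Lemma 3, its two non-loop neighbours have equal velocities. Then $w_i$ equals this common velocity, which gives (R1).

From now on $C$ is loopless and 4-regular, so $\dim M=1$ and $\dim M_i=2$.

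**Step 2: $n=2$ is impossible.** Let the edges be $(i,j;\gamma_k)$ for $k=1,\dots,4$. Put $\chi_k=\chi(\gamma_k)$, $\delta=p_j-p_i$ and $\delta_k=\delta+L\gamma_k$. Then
$$\chi_k\langle \delta_k,w_j\rangle=\langle \delta_k,w_i\rangle .$$
Suppose $w_i$ and $w_j$ are multiples of one nonzero vector. At most one $\delta_k$ is orthogonal to that vector, so three of the $\chi_k$ are equal. The corresponding three rows are dependent, which is impossible in a circuit of size 4.

So $w_i,w_j$ are independent, and a projective transformation sends the direction of $\delta_k$ to $\chi_k$ for each $k$. Thus the $\chi_k$ are distinct and have the same cross ratio $c\in\overline{\mathbb Q}^\times$ as the directions:
$$\det(\delta_1,\delta_3)\det(\delta_2,\delta_4)=c\det(\delta_1,\delta_4)\det(\delta_2,\delta_3).$$
By genericity this is an identity in $\delta$. The factor $\det(\delta_k,\delta_l)$ defines the line through $-L\gamma_k$ and $-L\gamma_l$. Either way of matching the factors forces all four points to be collinear.

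So $\gamma_k=\gamma_0+s_k\gamma$ with $\gamma_0,\gamma\in\mathbb Z^2$ and $s_k\in\mathbb Z$. The directions then have the cross ratio of the $s_k$. This contradicts Lemma 4 with $\zeta=\chi(\gamma)$.

Now let $n\ge3$, and suppose that no vertex is reducible. Then no nonzero motion of $C$ is trivial on a star. This is a rank condition, so it holds at every generic realisation.

**Step 3: a pencil of conics at each vertex.** Write $\mathcal Q(x_1,\dots,x_t)$ for the space of polynomials of degree at most 2 vanishing at $x_1,\dots,x_t$.

Fix $i$, and let $x_1,\dots,x_4$ be the neighbours of $p_i$. Since $n\geq3$, they do not all lie over one vertex, so they are not all collinear. Hence $\dim\mathcal Q(x_1,\dots,x_4)=2$. For $m\in M_i$, let $\Phi_k^m$ be the polynomial $\Phi$ of the triple omitting $x_k$.

> **Claim.** The four maps $m\mapsto\Phi^m_k$ are proportional isomorphisms $M_i\to\mathcal Q(x_1,\dots,x_4)$.

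Each map is nonzero. Otherwise every $m\in M_i$ would extend to a motion of $C$ minus one edge, and that motion space has dimension 1.

Wherever $i$ is moved, say to $q$, some nonzero $m\in M_i$ extends to a motion of $C$. Then $\Phi^m_k(q)=0$ for all $k$. Hence, for a basis $m_1,m_2$ of $M_i$, the $4\times2$ polynomial matrix $(\Phi_k^{m_s})$ has rank 1. By unique factorisation,
$$\Phi_k^m=h_k\,g^m,$$
where the $h_k$ are nonzero polynomials and $g^m$ is a polynomial depending linearly on $m$.

Suppose $g^m=0$. By Lemma 2, $m$ is trivial on every triple, and hence on all four points. It then extends to a motion of $C$ that is trivial on the star, so $m=0$. Thus the four maps are injective.

If some $g^m$ has degree 2, the $h_k$ are constants. Otherwise $g^{m_1},g^{m_2}$ are independent affine functions, and $\deg h_k\le1$. These two functions have at most one common zero, so we may assume that $x_1,x_2,x_3$ are not common zeros. Then $h_4$ vanishes at these three points, which are therefore collinear. Every $h_k$ vanishes at two of them.

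In both cases the $h_k$ are proportional. So every $\Phi^m_k$ vanishes at all four points, and the claim follows by comparing dimensions.

**Step 4: every edge has a parallel edge.** Suppose that exactly one edge joins $i$ and $j$, with lift $\{p_i,y\}$. Let $x_1,x_2,x_3$ be the other neighbours of $p_i$, and let $y_1,y_2,y_3$ be the other neighbours of $y$. None of these points lies over $i$ or $j$.

The motion space $W$ of $C-i-j$ has dimension $2(n-2)-(2n-7)=3$. The polynomials $\Phi$ of the two triples give linear maps
$$\alpha:W\to\mathcal Q(x_1,x_2,x_3),\qquad \beta:W\to\mathcal Q(y_1,y_2,y_3).$$
They do not change when $j$ moves. Restriction identifies $M_i$ with $\{m\in W:(\beta m)(y)=0\}$. By the claim,
$$\alpha\{m\in W:(\beta m)(y)=0\}=\mathcal Q(x_1,x_2,x_3,y).\tag{2}$$
Moving $j$ shows that (2) holds for a Zariski dense set of $y$.

The right side of (2) varies with $y$. So $\alpha$ maps onto its three-dimensional target and is an isomorphism. If $x_1,x_2,x_3$ lay over one vertex, then $\alpha$ would factor through the velocity of that vertex and have rank at most 2. So these three points are not collinear.

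Put $\theta=\beta\alpha^{-1}$. By (2), the functionals $g\mapsto g(y)$ and $g\mapsto(\theta g)(y)$ have the same kernel for a dense set of $y$. Hence $\theta\ne0$ and
$$g\cdot\theta g'=g'\cdot\theta g\qquad\text{for all }g,g'\in\mathcal Q(x_1,x_2,x_3).$$
Take $g$ irreducible of degree 2. The identity shows that $g$ divides $\theta g$, and then that $\theta$ is multiplication by a nonzero scalar.

The only common zeros of $\mathcal Q(x_1,x_2,x_3)$ are the $x_k$, so $\{y_1,y_2,y_3\}=\{x_1,x_2,x_3\}$. Now $w$ preserves all sides of the three nondegenerate triangles $p_i,y,x_k$. So $w$ is trivial on the star of $i$, a contradiction.

**Step 5: the doubled cycle.** By Step 4, $C$ is a cycle with every edge doubled. Fix $i$. Let $x_1,x_2$ lie over its neighbour $j$, and let $x_3,x_4$ lie over its other neighbour $j'$. No three of these points are collinear. Write $x_2-x_1=L\gamma$ and $x_4-x_3=L\gamma'$.

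The pencil $\mathcal Q(x_1,\dots,x_4)$ contains a polynomial that does not vanish on the line $x_1x_2$. By the claim and Lemma 2, some $m\in M_i$ fails to preserve $x_1,x_2$. Thus $\chi(\gamma)\ne1$. Since $i$ and $j$ were arbitrary adjacent vertices, $\chi$ takes different values on the two colours of every doubled edge.

The pencil also contains the union of the lines $x_1x_2$ and $x_3x_4$. The corresponding nonzero $m\in M_i$ preserves both pairs, so
$$m_j\in\mathbb CJL\gamma,\qquad m_{j'}\in\mathbb CJL\gamma'.$$
The graph $C-i$ is a doubled path from $j$ to $j'$. Across a doubled edge, the velocity at either end determines the velocity at the other. So $m$ vanishes nowhere, and we may normalise $m_j=JL\gamma$.

Let $l$ be the neighbour of $j'$ on this path, where possibly $l=j$. Move $j'$. A normalised $m$ as above exists for every position, and $m_l$ does not depend on that position. By Lemma 3, the two neighbours of $p_{j'}$ over $l$ have equal velocities. But these velocities are different multiples of $m_l\neq0$. This contradiction completes the proof. ∎

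## 5. Proof of Theorem A

Fix $w\in(\mathbb C^2)^V$. Let $\mathcal E_w$ be the set of all coloured edges $e$ on $V$, whether or not they lie in $E$, with $r_e(w)=0$. We partition $\mathcal E_w$ into *cells* and show that rank is additive over the cells.

### 5.1 Cells

Put $i\sim j$ if $w_i=\chi(\gamma)w_j$ for some $\gamma$. For an equivalence class $X$, let $K_X$ be the set of translational edges with ends in $X$. It contains loops at every vertex of $X$.

For a rotation $\tau$, let $B_\tau\subseteq\tilde V$ be the set where $w=\tau$. Let $P_\tau$ be the set of edges having a lift in $B_\tau$. The translate of $B_\tau$ by $\gamma$ is $B_{\tau'}$, where $\tau'(x)=\chi(\gamma)\tau(x-L\gamma)$. A preserved pair determines its trivial motion. So the distinct nonempty sets $P_\tau$ partition the non-translational edges of $\mathcal E_w$.

If $B_\tau$ has at most one point over each vertex, then $P_\tau$ is balanced. Otherwise, after a translation, $B_\tau$ contains $(v,0)$ and $(v,\gamma)$ with $\gamma\ne0$. Write $\tau(x)=zJ(x-c)$. Then $(\chi(\gamma)-1)w_v=zJL\gamma$. Hence $\chi(\gamma)\ne1$ and
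$$0\ne w_v\in\mathbb CJL\gamma,\qquad c=p_v-\frac{L\gamma}{\chi(\gamma)-1}.\tag{3}$$

In particular $c\in p_v+L\overline{\mathbb Q}^2$. By genericity, no other vertex has two points in $B_\tau$.

If also $(v,\gamma')\in B_\tau$ with $\gamma'\neq0$, then $\gamma/(\chi(\gamma)-1)=\gamma'/(\chi(\gamma')-1)$. So $1,\chi(\gamma),\chi(\gamma')$ lie on a real line in $\mathbb C$. They also lie on the unit circle, so $\chi(\gamma)=\chi(\gamma')$ and $\gamma=\gamma'$.

Therefore $P_\tau$ is a petal with base $v$ and period $\gamma$. We call it a *$w$-petal*. In both cases, $B_\tau$ contains no three collinear points.

The *cells* are:

- the nonempty balanced sets $P_\tau$;
- for each class $X$, the union $S_X$ of $K_X$ and all $w$-petals based in $X$.

They partition $\mathcal E_w$. Every loop of $\mathcal E_w$ at a vertex of $X$ lies in $S_X$. We record two facts about a motion $w'$ of the edges of $S_X$ with both ends in a subset $Y\subseteq X$.

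**(F1)** *If $w=0$ on $X$, then $w'=0$ on $Y$.* Indeed, all loops on $X$ are then translational. Use two loops whose colours are nonparallel and lie outside $\ker\chi$.

**(F2)** *If $x,y$ lie over $Y$ and $w(x)=w(y)\ne0$, then $w'(x)=w'(y)$.* If $x,y$ lie over the same vertex, they differ by an element of $\ker\chi$, and the claim is clear. Otherwise the pairs $x,\ y+L\lambda$ with $\lambda\in\ker\chi$ are lifts of edges of $K_X$. Their directions span the plane, and $w'(x)-w'(y)$ is orthogonal to all of them.

**Lemma 6.** *For each cell $S$ there is $k$ such that all finite subsets of $S$ have type $k$ and $\operatorname{rank}S\ge2|V(S)|-k$.*

*Proof.* In each case we identify the type $k$ and show that the motion space on $V(S)$ has dimension at most $k$.

A balanced cell lifts to a complete graph with no three collinear points, so $k=3$ works. If $S=S_X$ and $w=0$ on $X$, then $k=0$ works by (F1).

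Let $S=S_X$ with $w\neq0$ on $X$. Following $w$ around cycles shows that $\chi$ kills $\rho(K_X)$. By (F2), a motion is determined on $X$ by its value at one vertex. If there are no petals, $k=2$ works.

Suppose there are petals. By (3), their periods are parallel. Let $u$ be a non-base vertex of one of them, with base $v$ and period $\gamma$. Translate so that $(u,0)\in B_\tau$. Then $w_u=zJ(p_u-c)$ with $c\in p_v+L\overline{\mathbb Q}^2$. By genericity this vector is not parallel to $JL\gamma$, so $u\notin X$.

If $u$ also lies in a second petal of $S_X$, we obtain $z(p_u-c)=z'(p_u-c')$, where $c$ and $c'$ do not involve $p_u$. Genericity gives $c=c'$. Then $z=z'$, so the two petals coincide.

Thus $S_X$ is a flower with core $K_X$, possibly with infinitely many petals. Its finite subsets have type 1, by the argument of Lemma 1.

Each $w$-petal contains the loop $(v,v;\gamma)$, which confines the velocity of $v$ to a line. Every other point of the lifted petal is joined to both $(v,0)$ and $(v,\gamma)$, so its velocity is determined by that of $v$. Hence $k=1$ works. ∎

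### 5.2 Additivity

**Lemma 7.** *Every circuit in $\mathcal E_w$ lies in one cell. Consequently $\operatorname{rank}\mathcal E_w=\sum_S\operatorname{rank}S$.*

*Proof.* Let $C$ be a counterexample with the fewest vertices. It has at least two vertices, since all loops at a vertex lie in one cell. Let $i$ be a reducible vertex, as given by Proposition 5.

All edges of $C$ at $i$ lie in one cell $S$. Under (R1), this is the cell of the class of $i$. Otherwise (R2) holds with a rotation $\tau$, and $S$ is the cell containing $P_\tau$. Let $S'$ be the set of edges of $S$ with both ends in $V(C)\setminus\{i\}$.

We claim that every motion $w'$ of $S'$ on $V(C)\setminus\{i\}$ extends to $i$ so as to satisfy the edges of $C$ at $i$.

- Suppose (R1) holds. By (F1) or (F2), $w'$ takes one common value on the non-loop neighbours of $p_i$. Give $w_i'$ this value. Each loop of $C$ at $i$ is then satisfied, because the loop of the same colour at a neighbouring vertex belongs to $S'$.
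- Otherwise the neighbours of $p_i$ lie in $B_\tau$, and each pair of them is a lift of an edge of $S'$. So $w'$ is trivial on them. Extend it by that trivial motion.

Let $\sum_{e\in C}\sigma_er_e=0$ be the dependence of $C$. The partial sum over the edges at $i$ does not involve the velocity of $i$. By the claim it vanishes on all motions of $S'$, so it lies in the span of $S'$.

Therefore the nonzero functional $\sum_{e\in C\cap S}\sigma_er_e$ lies both in the span of $S'$ and in the span of the independent set $C\setminus S$. The union of $C\setminus S$ with a basis of $S'$ then contains a circuit meeting both sets. This circuit is a counterexample with fewer vertices, a contradiction. ∎

### 5.3 Conclusion

Lemma 1 shows that $\operatorname{rank}E$ is at most the minimum in Theorem A.

For the reverse inequality, note that there are only countably many coloured edges on $V$. A finite-dimensional complex vector space is not a countable union of proper subspaces. So we can choose a motion $w$ of $E$ such that $r_e(w)=0$ only if $r_e$ vanishes on all motions of $E$. Then $E\subseteq\mathcal E_w$, and the two sets have the same rank. By Lemmas 7 and 6,
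$$\operatorname{rank}E=\sum_S\operatorname{rank}S\ \ge\sum_{S\cap E\ne\emptyset}f_\chi(S\cap E).$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

By Theorem A, a character $\chi\neq1$ is flexible exactly when it kills the group of some deficient partition. Every proper subgroup of $\mathbb Z^2$ is killed by a nontrivial character. The Criterion therefore shows that conditions 1 and 2 are equivalent and imply condition 3.

Suppose a deficient partition has group $H\ne\mathbb Z^2$. If $H$ is cyclic, a character of order 2 kills it.

Otherwise, choose a spanning forest in each of the edge-disjoint sets that define $H$. The gains of the fundamental cycles generate $H$. Two of these gains are linearly independent, say $\sum\epsilon_e\gamma_e$ and $\sum\epsilon'_e\gamma_e$ with $\epsilon_e,\epsilon'_e\in\{0,\pm1\}$. Their determinant is
$$\sum_{e,e'}(\epsilon_e\epsilon'_{e'}-\epsilon'_e\epsilon_{e'})\,\gamma_{e,1}\gamma_{e',2}.$$

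The common edges of the two cycles, if there are any, form a path. So $\epsilon=\pm\epsilon'$ on the common edges, with one fixed sign. Hence every coefficient in the sum lies in $\{0,\pm1\}$, and $[\mathbb Z^2:H]\le D_1D_2$.

For any prime $\ell$ dividing this index, a character of order $\ell$ kills $H$. So condition 3 implies condition 2.

**Sharpness.** Take a complete graph on eight vertices with all colours $0$. Add four pairwise vertex-disjoint edges with colours $\beta_1,\beta_1,\beta_2,\beta_3$, where
$$\beta_1=(a,1),\qquad\beta_2=(-c,b),\qquad\beta_3=(1,0),\qquad ab+c=\ell .$$

A generic realisation is rigid with a flexible lattice, and hence in the other two models. To see this, subtract a trivial motion so that the complete graph is fixed. The lattice velocity $\dot L$ then satisfies $\langle\dot L\gamma_e,\delta_e\rangle=0$ for the four added edges, where $\delta_e$ is the edge vector. The first two equations give $\dot L\beta_1=0$. Each of $\dot L\beta_2$ and $\dot L\beta_3$ then spans the image of $\dot L$, so the last two equations give $\dot L=0$.

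For a character $\chi$, the motions of the complete graph are $w_i=t+zJp_i$. An added edge $e=(i,j;\gamma)$ imposes the equation
$$(\chi(\gamma)-1)\langle t,\delta_e\rangle+z\langle J(\chi(\gamma)p_j-p_i),\delta_e\rangle=0.$$
If $\chi(\gamma)=1$, this says $z=0$. Otherwise its coefficient vector ranges over a Zariski dense subset of $\mathbb C^3$ as $p_i,p_j$ vary.

So $\chi\neq1$ is flexible exactly when it kills the colours of at least three added edges. Since $\beta_1,\beta_3$ generate $\mathbb Z^2$, this means that $\chi$ kills $\langle\beta_1,\beta_2\rangle$, which has index $\ell$. Thus $N=\ell$.

Finally, take
$$s=\lceil\sqrt{\ell/2}\,\rceil,\qquad u=\lfloor\sqrt{s^2-\ell/2}\,\rfloor,\qquad a=s-u,\qquad b=2(s+u).$$
Then $|c|\le4u+2=O(\ell^{1/4})$, and $D=4s+3+|c|=\sqrt{8\ell}+O(\ell^{1/4})$. ∎

## 7. Proof of Theorem C

**Lemma 8.** *Given $I\subseteq E$, one can compute in polynomial time a list $\mathcal H(I)$ of subgroups of $\mathbb Z^2$, given by generators, with the following property. For every character $\chi\ne1$, the set $I$ is dependent in $R_\chi$ if and only if $\chi$ kills a member of $\mathcal H(I)$.*

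*Proof.* A set is *$(2,k)$-sparse* if $|F|\le2|V(F)|-k$ for all its nonempty subsets $F$. We use the following standard facts for $0\le k\le3$ (see [LS]). The sparse sets form a matroid with a polynomial-time independence test. Its circuits, which we call *$k$-circuits*, are connected. A matroid component $F$ with more than one edge has rank $2|V(F)|-k$.

Types pass to subsets. So by Theorem A, $I$ is dependent exactly when it contains a $k$-circuit of type $k$ for some $k$.

If $I$ is not $(2,0)$-sparse, output the zero subgroup. Otherwise each component of the $(2,k)$-matroid on $I$ has nullity at most 3. We can therefore list all bases of each component. Every circuit is a fundamental circuit of some basis, so we can list all $k$-circuits in $I$.

If a 3-circuit is balanced, output the zero subgroup. For every 2-circuit $F$, output $\rho(F)$. It remains to handle the flower decompositions of each 1-circuit $F$.

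A *branch at $v$* is either a loop at $v$, or a component of $F-v$ together with its edges to $v$. There are polynomially many branches. A non-loop branch is a petal with base $v$ exactly when its component is balanced and, once that component is lifted, the edges to $v$ end in at most two points. This can be tested in polynomial time.

In a flower decomposition of $F$, each petal is a union of branches at its base. Split the petals into branches and move the balanced branches to the core. This does not change the group of the core. If petals remain, their groups $\rho$ determine a common direction. Moreover, the base $v_0$ of any one of them is a non-base vertex of none of them.

Now consider each vertex $v_0$ and each direction arising from an unbalanced branch that is a petal. Take all such branches with that direction which do not have $v_0$ as a non-base vertex. Any two of them are nested or edge-disjoint, as one sees by rooting the block tree of $F$ at $v_0$. The maximal ones are the petals of a flower decomposition. Its core $K$ is contained in the core of every decomposition from the previous paragraph with this $v_0$ and this direction.

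Output all these groups $\rho(K)$, together with $\rho(F)$. Then $F$ has type 1 exactly when $\chi$ kills one of them. ∎

By Section 6, if there is a flexible character, there is one of prime order.

**One prime $\ell$.** By Theorem A, the matroid of $R_\chi$ depends only on $\ker\chi$. For a character of order $\ell$, this kernel has the form
$$\{\gamma:\ \ell\mid\det(a,\gamma)\}\qquad\text{with }a\in\mathbb Z^2\setminus\ell\mathbb Z^2 .$$
Given $a$, Lemma 8 and the greedy algorithm produce a basis of the matroid.

Compute a basis $I$ for $a=(1,0)$. If $|I|<2n$, there is a flexible character. Otherwise, since $I$ is independent for this character, each $H\in\mathcal H(I)$ has a generator $a_H\notin\ell\mathbb Z^2$. A flexible character of order $\ell$ must kill some such $H$, and its kernel is then the one given by $a_H$. So it suffices to run the greedy algorithm for each $a_H$.

This procedure uses $\ell$ only through queries "does $\ell$ divide $s$?". Its running time and the bit sizes of the integers $s$ are bounded by a polynomial independent of $\ell$.

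**All primes.** Run the procedure once, answering "no" whenever $s\ne0$. This run is correct for every prime not dividing the product $A$ of the nonzero values $|s|$ that were queried. The number $A$ has polynomially many bits.

We treat the primes dividing $A$ simultaneously, using the standard device of dynamic evaluation to avoid factoring. A run carries an integer $A'$, initially $A$, which represents its set of prime divisors. At a query $s$ the run splits in two:

- the "yes" branch carries $\gcd(A',s)$;
- the "no" branch carries the largest divisor of $A'$ coprime to $s$, found by repeated gcds.

Branches carrying 1 are discarded. The leaves partition the prime divisors of $A$, so there are at most $\log_2A$ leaves. The total time is polynomial. ∎

## 8. Proof of Theorem D

As in [MT], we follow Liardet's idea of placing many Galois conjugates on one torsion coset. We choose the coset by Minkowski's theorem in the dual lattice.

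Identify $\theta\in\mathbb Q^d/\mathbb Z^d$ with the character $\chi_\theta(\gamma)=\exp(2\pi\sqrt{-1}\,\langle\theta,\gamma\rangle)$. Let $\theta$ be flexible of least order $N$, and suppose that $N>d!\,\mu^dD_1\cdots D_d$. We show that $N=2$.

The lattice $\Lambda=\mathbb Z^d+\mathbb Z\theta$ has covolume $1/N$. The symmetric convex set
$$\Big\{u\in\mathbb R^d:\ \sum_kD_k|u_k|<1/\mu\Big\}$$
has volume $2^d/(d!\,\mu^dD_1\cdots D_d)>2^d/N$, which may be infinite. By Minkowski's theorem it contains a nonzero $u\in\Lambda$. We may take $u$ to generate $\Lambda\cap\mathbb Ru$.

Let $T$ be the order of $u$ modulo $\mathbb Z^d$. Then $b=Tu$ is a primitive integer vector, and
$$\sum_e|\langle b,\gamma_e\rangle|<T/\mu .\tag{4}$$

Suppose $T=1$. Since $\mu\ge1$, all colours are orthogonal to $b$. So the character $b/2$, of order 2, has the same matrix as the trivial character. Translations lie in the kernel of this matrix, so $N=2$.

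Now let $T>1$. The character $\theta$ has at least $\phi(N)/\kappa=N/\mu$ conjugates over $\mathbb K$. Each of them is flexible and generates $\Lambda/\mathbb Z^d$. One of the $N/T$ cosets of $\langle u\rangle$ contains at least $T/\mu$ of them. Replace $\theta$ by a conjugate in that coset.

Evaluate the matrix at the homomorphism $\gamma\mapsto\chi_\theta(\gamma)\,t^{\langle b,\gamma\rangle}$. Each $dn\times dn$ minor becomes a Laurent polynomial in $t$. By (4), its exponents lie in an interval of length less than $T/\mu$. It vanishes at $T/\mu$ or more $T$-th roots of unity, so it is identically zero. Thus every nontrivial character in $\theta+\mathbb Qb$ is flexible.

Since $(N/T)\theta\in\mathbb Z^d+\mathbb Zu$, some $\theta'\in\theta+\mathbb Qb$ has order dividing $N/T<N$. By minimality, $\theta'$ is trivial. Then $\theta'+b/2$ is flexible of order 2, so $N=2$. ∎

## References

- **[BHMT]** M. Berardi, B. Heeringa, J. Malestein, L. Theran, *Rigid components in fixed-lattice and cone frameworks*, Proc. CCCG 2011; arXiv:1105.3234.
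- **[BS]** F. Beukers, C. J. Smyth, *Cyclotomic points on curves*, in Number Theory for the Millennium I, A K Peters, 2002, 67–85.
- **[CSS]** R. Connelly, J. D. Shen, A. D. Smith, *Ball packings with periodic constraints*, Discrete Comput. Geom. 52 (2014).
- **[GG]** R. J. Gardner, P. Gritzmann, *Discrete tomography: determination of finite sets by X-rays*, Trans. Amer. Math. Soc. 349 (1997).
- **[IT]** R. Ikeshita, S. Tanigawa, *Count matroids of group-labeled graphs*, arXiv:1507.01259.
- **[LS]** A. Lee, I. Streinu, *Pebble game algorithms and sparse graphs*, Discrete Math. 308 (2008).
- **[LY]** L. Lovász, Y. Yemini, *On generic rigidity in the plane*, SIAM J. Algebraic Discrete Methods 3 (1982).
- **[Ma]** C. Martínez, *The number of maximal torsion cosets in subvarieties of tori*, arXiv:1509.05898.
- **[MT]** J. Malestein, L. Theran, *Ultrarigid periodic frameworks*, arXiv:1404.2319.
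- **[MT13]** J. Malestein, L. Theran, *Generic combinatorial rigidity of periodic frameworks*, Adv. Math. 233 (2013), 291–331.
- **[Po]** S. C. Power, *Polynomials for crystal frameworks and the rigid unit mode spectrum*, Phil. Trans. R. Soc. A 372 (2014).
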